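\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\textup{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\title{Sharp growth conditions for the transience of\\ Rademacher random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Rademacher random walk is the sequence of partial sums of $\pm a_1\pm a_2\pm\dotsb$, where the step sizes $a_n$ are deterministic and the signs are independent and uniform. Bhattacharya, Crane and Johnston proved that it is transient if $a_n=n^{\alpha+o(1)}$ with $\alpha>1/2$. We determine exactly how far this hypothesis can be relaxed: the bounds $cn^\alpha\le a_n\le Cn^\beta$ force transience if and only if $\alpha>1/2$ and $\beta\le\alpha(2\alpha+1)$. On both parts of the boundary of this region we give a sharp series test. For non-decreasing step sizes, we show that the same bounds force transience if and only if $\alpha>1/4$, whatever the value of $\beta$. We also settle the case $a_n=n^\alpha$: the walk is topologically recurrent for $0<\alpha\le1/4$ and transient for $\alpha>1/4$. Finally, we find the optimal anti-concentration exponent for all $0<\alpha\le\beta$.
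\end{abstract}

\section{Introduction}

Let $\epsilon_1,\epsilon_2,\dots$ be independent random variables, each uniform on $\{-1,1\}$. A deterministic sequence $(a_n)_{n\ge1}$ of non-negative step sizes determines the \emph{Rademacher random walk}
\[X_n=\sum_{i=1}^n\epsilon_ia_i,\qquad\text{with variance}\qquad\sigma_n^2=\sum_{i=1}^na_i^2.\]
Kolmogorov's zero-one law leaves two possibilities. Either $|X_n|\to\infty$ almost surely, and the walk is \emph{transient}, or $\liminf|X_n|<\infty$ almost surely, and it is \emph{weakly recurrent}. Two stronger forms of recurrence will appear. The walk is \emph{recurrent} if almost surely $X_n=0$ infinitely often (i.o.), and \emph{topologically recurrent} if almost surely it visits every non-empty open interval.

The question of which behaviour occurs was taken up by Bhattacharya and Volkov~\cite{BV} (see also~\cite[Chapter~8]{EV}), and then by Bhattacharya, Crane and Johnston~\cite{BCJ}, who asked which growth conditions on $(a_n)$ force transience. We solve their problem for conditions given by powers of $n$.

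\begin{problem}\label{prob}
For which $0\le\alpha\le\beta$ is the walk transient whenever there are constants $c,C>0$ such that
\begin{equation}\label{eq:growth}
cn^\alpha\le a_n\le Cn^\beta\quad\text{for all large }n?
\end{equation}
How does the answer change if $(a_n)$ must be non-decreasing?
\end{problem}

The following results are proved in~\cite[Theorems~1--4]{BCJ}:
\begin{itemize}
\item the walk is transient if $a_n=n^{\alpha+o(1)}$ with $\alpha>1/2$;
\item some sequence with $a_n=\Theta(n^{1/2})$ gives a weakly recurrent walk;
\item no lower bound on $a_n$ forces transience by itself, even for increasing sequences.
\end{itemize}
The proof of the first result also covers~\eqref{eq:growth} when $\beta$ is close enough to $\alpha$, although for $\alpha=1$, say, it does not reach $\beta=1.1$. Volkov~\cite{V} has since given a short proof of transience for a class of smooth sequences, again with exponent greater than $1/2$. Our main theorem gives the exact range of exponents. For $\alpha=1$ it is $\beta\le3$.

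\begin{theorem}\label{thm:main}
Let $0\le\alpha\le\beta$. Every sequence satisfying~\eqref{eq:growth} gives a transient Rademacher random walk if and only if
\[\alpha>1/2\quad\text{and}\quad\beta\le\alpha(2\alpha+1).\]
\end{theorem}

We will prove a more precise statement on each part of the boundary. On the critical curve there is a little room to spare, and we can say exactly how much.

\begin{theorem}\label{thm:curve}
Let $\alpha>1/2$ and $\beta=\alpha(2\alpha+1)$, and let $(\gamma_n)$ be non-negative and non-increasing.
\begin{enumerate}
\item[(i)] If $\sum_{n\ge2}\gamma_n/(n\log n)<\infty$, then every sequence with $n^{\alpha-\gamma_n}\le a_n\le n^{\beta+\gamma_n}$ for all large $n$ gives a transient walk.
\item[(ii)] If $\sum_{n\ge2}\gamma_n/(n\log n)=\infty$, then some integer sequence with $n^{\alpha}\le a_n\le n^{\beta+\gamma_n}$ for all large $n$ gives a recurrent walk.
\end{enumerate}
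\end{theorem}

The transition at $\alpha=1/2$ is governed by a different series.

\begin{theorem}\label{thm:half}
Let $g:\mathbb{N}\to[1,\infty)$ be non-decreasing, with $g(2n)=O(g(n))$. Every sequence with $a_n=\Theta(g(n))$ gives a transient walk if and only if $\sum_n1/(\sqrt n\,g(n))<\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:curve} and~\ref{thm:half}]
For sufficiency, use Theorem~\ref{thm:curve}(i) with $\gamma_n$ a large multiple of $1/\log(n+1)$. For necessity, use Theorem~\ref{thm:half} with $g(n)=n^\alpha$ if $\alpha\le1/2$, and Theorem~\ref{thm:curve}(ii) with $\gamma_n=\beta-\alpha(2\alpha+1)$ if $\alpha>1/2$ and $\beta>\alpha(2\alpha+1)$.
\end{proof}

The second part of Problem~\ref{prob} has a quite different answer. The critical value of $\alpha$ drops to $1/4$, and any polynomial upper bound is enough.

\begin{theorem}\label{thm:monotone}
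If $(a_n)$ is non-decreasing and satisfies~\eqref{eq:growth} for some $1/4<\alpha\le\beta<\infty$, then the walk is transient.
\end{theorem}

The pure powers show that $1/4$ cannot be lowered or included.

\begin{theorem}\label{thm:power}
If $0<\alpha\le1/4$, then the walk with step sizes $a_n=n^\alpha$ is topologically recurrent.
\end{theorem}

Together, these two theorems decide the case $a_n=n^\alpha$ with $0<\alpha\le1/2$, which was left open in~\cite{BCJ,V}. In contrast, $a_n=\lfloor n^\alpha\rfloor$ gives a transient walk for every $\alpha>0$~\cite{BV}.

Our last result concerns the \emph{concentration function}
\[Q_1(Z)=\sup_{x\in\R}\PP(x<Z\le x+1).\]
Under~\eqref{eq:growth}, the bound on $Q_1(X_n)$ in~\cite[Theorem~7]{BCJ} has an exponent that falls below $\alpha+1/2$ as soon as $\beta>\alpha$. In fact nothing is lost until $\beta=\alpha+1/2$.

\begin{theorem}\label{thm:anti}
Suppose that~\eqref{eq:growth} holds with $\alpha>0$ and $\beta=\alpha+\delta$.
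\begin{enumerate}
\item[(i)] If $\delta<1/2$, then $Q_1(X_n)=\Theta(1/\sigma_n)=O(n^{-1/2-\alpha})$.
\item[(ii)] If $\delta\ge1/2$, then $Q_1(X_n)\le n^{-1/2-\alpha/(2\delta)+o(1)}$.
\end{enumerate}
\end{theorem}

Both exponents are optimal. The first is attained by $a_n=n^\alpha$, and the second is attained along a subsequence by the example at the end of~\cite[\S4]{BCJ}. For $\alpha>1/2$, the optimal exponent exceeds $1$ only when $\beta<2\alpha$, so Theorem~\ref{thm:main} cannot be proved by summing $Q_1(X_n)$. Our main additional tool is an upper bound on the size of the range of the walk.

In~\S\ref{S:anti} we relate anti-concentration to gaps in a set of frequencies and prove Theorem~\ref{thm:anti}. In~\S\ref{S:range} we show that the same gaps control the range. Theorem~\ref{thm:curve}(i) is proved in~\S\ref{S:curve} and Theorem~\ref{thm:monotone} in~\S\ref{S:monotone}. The examples needed for Theorems~\ref{thm:curve}(ii) and~\ref{thm:half} are built in~\S\ref{S:examples}, and~\S\ref{S:power} contains the proof of Theorem~\ref{thm:power}.

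\section{Anti-concentration from gaps}\label{S:anti}

All logarithms are to base $2$. We write $\|x\|$ for the distance from $x$ to $\Z$, and $|E|$ for the Lebesgue measure of a set $E$. The notation $x\lesssim y$ means $x=O(y)$. Implied constants may depend on the sequence and on fixed parameters unless they are said to be absolute.

Changing finitely many step sizes moves $X_n$ by a bounded amount. This preserves transience and changes $Q_1(X_n)$ by a bounded factor. Hence, when $a_n\to\infty$, we may assume that $a_n\ge1$ for all $n$.

Following Hal\'asz~\cite{H}, we work with the level sets of a function that controls the characteristic function of $X_n$. For $\lambda\ge1$, define
\[\psi_n(\xi)=\sum_{i=1}^n\|a_i\xi\|^2,\qquad q_n=\int_{-1}^1e^{-\psi_n(\xi)}\dd\xi,\qquad
A_{n,\lambda}=\{\xi\in[-1,1]:\psi_n(\xi)\le\lambda\}.\]
The function $\sqrt{\psi_n}$ is even and subadditive, and $q_n$ is non-increasing in $n$.

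\begin{lemma}[Esseen~\cite{Es}]
There is an absolute constant $C$ such that every real random variable $Z$ satisfies $Q_1(Z)\le C\int_{-\pi}^\pi|\E e^{itZ}|\dd t$.
\end{lemma}

Since $|\cos\pi x|\le e^{-\|x\|^2}$, we obtain, with an absolute constant,
\begin{equation}\label{eq:esseen}
Q_1(X_n)\lesssim q_n,\qquad q_n\le\sum_{\lambda=1}^\infty e^{1-\lambda}|A_{n,\lambda}|,\qquad q_n\le|A_{n,\lambda}|+2e^{-\lambda}.
\end{equation}

The \emph{width} of an interval $(\zeta,\zeta')$ with $\zeta>0$ is $\log(\zeta'/\zeta)$. Given $n$ and $\lambda$, a \emph{gap} is a connected component of $\{\xi\in(0,1):\psi_n(\xi)>4\lambda\}$. By continuity, the left endpoint $\zeta$ of a gap satisfies $\zeta>0$ and $\psi_n(\zeta)\le4\lambda$. The next lemma is a Fourier counterpart of the lemma on combining scales in~\cite[\S2]{BCJ}.

\begin{lemma}\label{lem:gaps}
If $\psi_n>4\lambda$ on $d$ disjoint open subintervals of $(0,1)$ of total width $W$, then $|A_{n,\lambda}|\le2^{d+1-W}$.
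\end{lemma}

\begin{proof}
Let $S=\{\xi\in\R:\psi_n(\xi)\le\lambda\}$ and $h(r)=\sup_x|S\cap(x,x+r)|/r$. Then $h\le1$, and covering a long interval by short ones gives $h(r')\le2h(r)$ for $r\le r'$. Let $(\zeta,\zeta')$ be one of the given intervals. By subadditivity, it contains no difference of two points of $S$. An open interval of length $\zeta'$ therefore meets $S$ in a set of diameter at most $\zeta$, so $h(\zeta')\le(\zeta/\zeta')h(\zeta)$. Passing through the intervals from left to right gives $h(1)\le2^{d-W}$, and $|A_{n,\lambda}|\le2h(1)$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $1\le a_n\lesssim n^b$ and $a_{n+1}\lesssim n^{-\kappa}\sigma_n$, where $b,\kappa>0$. Then $Q_1(X_n)=\Theta(1/\sigma_n)$.
\end{lemma}

\begin{proof}
The lower bound follows from Chebyshev's inequality. For the upper bound, suppose that $\xi>0$ and $\psi_n(\xi)\le4\lambda$. If $a_i\xi\le1/2$ for all $i\le n$, then $\xi\le2\sqrt\lambda/\sigma_n$. Otherwise, let $m+1$ be the first index with $a_{m+1}\xi>1/2$. Then
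\[4\lambda\ge\sigma_m^2\xi^2\ge\sigma_m^2/(4a_{m+1}^2)\gtrsim m^{2\kappa},\]
and so $\xi>1/(2a_{m+1})\ge c\lambda^{-b/(2\kappa)}$ for a constant $c\in(0,1)$. Thus $\psi_n>4\lambda$ on $(2\sqrt\lambda/\sigma_n,c\lambda^{-b/(2\kappa)})$. Lemma~\ref{lem:gaps} gives $|A_{n,\lambda}|\lesssim\lambda^{1/2+b/(2\kappa)}/\sigma_n$, which is trivially true if that interval is empty. Now apply~\eqref{eq:esseen}.
\end{proof}

For a general sequence there may be many gaps. We locate them using dyadic blocks of time.

\begin{lemma}\label{lem:blocks}
Suppose that $1\le a_n\lesssim n^b$. There is a constant $C_0$ with the following property. For each integer $t\ge1$, there is a number $u_t\in\{\log(2a_i):2^{t-1}<i\le2^t\}$ such that, for all $n\ge2^t$ and $\lambda\ge1$, we have $\psi_n>4\lambda$ on the interval
\[K_t=\{2^{-x}:u_t<x<u_t+t/2-\log(C_0t\lambda)\}.\]
\end{lemma}

\begin{proof}
The step sizes $a_i$ with $2^{t-1}<i\le2^t$ lie in $O(t)$ ranges of the form $[2^l,2^{l+1})$, so one range contains $\Omega(2^t/t)$ of them. Let $a$ be the largest of these and put $u_t=\log(2a)$. For $x>u_t$, each of them satisfies $\|a_i2^{-x}\|=a_i2^{-x}\ge2^{u_t-x-2}$. Hence $\psi_n(2^{-x})\gtrsim2^{t+2u_t-2x}/t$, and the result follows if $C_0$ is large enough.
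\end{proof}

In particular, each non-empty $K_t$ with $2^t\le n$ lies in a gap. If a gap contains two such intervals $K_t$ and $K_{t'}$, where possibly $t=t'$, then its width is at least
\begin{equation}\label{eq:width}
t/2+u_t-u_{t'}-\log(C_0t\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Since $\sigma_n\gtrsim n^{\alpha+1/2}$, part~(i) is Lemma~\ref{lem:local} with $\kappa=1/2-\delta$.

For part~(ii), let $n$ be large, and put $T=\lfloor\log n\rfloor$, $\lambda=T^2$ and $s_0=\lceil\sqrt T\rceil$. For $s_0<t\le T$, the width of $K_t$ is at least $s_0/3$. Given $s_{l-1}<T$, let $G_l$ be the gap containing $K_{s_{l-1}+1}$, and let $s_l$ be the largest $t\le T$ with $K_t\subseteq G_l$. This produces distinct gaps $G_1,\dots,G_d$ with $s_d=T$. The intervals $K_{s_1},\dots,K_{s_d}$ are disjoint and lie in $(2^{-O(T)},1)$, so $d=O(\sqrt T)$.

We have $\alpha t-O(1)\le u_t\le\beta t+O(1)$. By~\eqref{eq:width}, the width $w_l$ of $G_l$ satisfies both
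\[w_l\ge s_l/2-O(\log T)\quad\text{and}\quad w_l\ge s_l/2+\alpha s_l-\beta s_{l-1}-O(\log T).\]
Averaging with weights $1-1/(2\delta)$ and $1/(2\delta)$ gives
\[w_l\ge\frac{\beta}{2\delta}(s_l-s_{l-1})-O(\log T).\]
The total width is therefore at least $\beta T/(2\delta)-o(T)$. Since $\beta/(2\delta)=1/2+\alpha/(2\delta)$, the result follows from Lemma~\ref{lem:gaps} and~\eqref{eq:esseen}.
\end{proof}

\section{The range of a Rademacher random walk}\label{S:range}

All implied constants in this section are absolute, and $d\le3$. For $E\subseteq\R^d$, let $\cN(E)$ be the least number of closed unit balls needed to cover $E$. Considering a maximal $1$-separated subset of $E$ shows that
\begin{equation}\label{eq:cover}
\cN(E)\lesssim r^{-d}\,|\{x:\operatorname{dist}(x,E)\le r\}|\qquad(0<r\le1).
\end{equation}

Let $R_n=\{X_0,\dots,X_n\}$. The set $\{X_t-X_m:m\le t\le n\}$ is independent of $X_m$ and is a translate of a subset of $R_n$. Conditioning on it and using~\eqref{eq:esseen}, we find that, for $L\ge1$,
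\begin{equation}\label{eq:hit}
\PP(|X_t|\le L\text{ for some }m\le t\le n)\lesssim L\,q_m\,\E\cN(R_n).
\end{equation}
The aim of this section is the following estimate for the right-hand side.

\begin{proposition}\label{prop:range}
Let $n\ge1$, $\lambda\ge1$ and $w\ge3$. Then
\[|A_{n,\lambda}|\,\E\cN(R_n)\lesssim\begin{cases}
\lambda^2/w&\text{if there are two gaps of width at least }w,\\
\lambda^22^{-w}&\text{if there are three gaps of width at least }w.\end{cases}\]
\end{proposition}

The idea is that $d$ wide gaps reveal a $d$-dimensional walk inside $X$. We therefore begin with two lemmas about a walk $Y_t=\sum_{i\le t}\epsilon_iv_i$, $0\le t\le n$, with deterministic steps $v_i\in\R^d$.

\begin{lemma}\label{lem:exits}
Let $\omega:\R^d\to[0,\infty)$ satisfy $\omega(0)=0$ and
\[\tfrac12\big(\omega(x+v)+\omega(x-v)\big)\le\omega(x)+\omega(v)\quad\text{for all }x,v.\]
Put $\tau_0=0$, and let $\tau_{r+1}$ be the first $t\in(\tau_r,n]$ with $\omega(Y_t-Y_{\tau_r})>1/2$, or $\infty$ if there is none. Then $\sum_{r\ge0}\PP(\tau_r<\infty)\le1+2\sum_{i}\omega(v_i)$.
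\end{lemma}

\begin{proof}
On the event $\tau_r=s$, the process $\omega(Y_t-Y_s)-\sum_{s<i\le t}\omega(v_i)$, $t\ge s$, is a supermartingale started at $0$. Optional stopping gives
\[\tfrac12\PP(\tau_{r+1}<\infty)\le\E\sum_{\tau_r<i\le\min(\tau_{r+1},n)}\omega(v_i),\]
and we sum over $r$.
\end{proof}

For simple random walk, the planar bound in the next lemma goes back to Dvoretzky and Erd\H{o}s~\cite{DE}. We need it for arbitrary steps. The proof adapts the classical estimate of capacity by a logarithmic cut-off function.

\begin{lemma}\label{lem:plane}
Suppose that $\sum_i|v_i|^2\le V$, where $V\ge2$, and let $R=\{Y_0,\dots,Y_n\}$. Then $\E\cN(R)\lesssim V$. If $d=2$, then $\E\cN(R)\lesssim V/\log V$.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:exits} with $\omega(x)=|x|^2$. Now let $d=2$, let $\mathbb{D}$ be the closed unit disc, and put
\[U_t(x)=\PP(x+Y_s-Y_t\in\mathbb{D}\text{ for some }t\le s\le n),\qquad\mu=\int U_0=\E|R+\mathbb{D}|.\]
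By~\eqref{eq:cover}, it suffices to bound $\mu$. Define operators $P_t$ and $D_t$ by
\[P_tF(x)=\frac{F(x+v_t)+F(x-v_t)}2,\qquad D_tF(x)=\frac{F(x+v_t)-F(x-v_t)}2.\]
On $L^2(\R^2)$, the operator $P_t$ is self-adjoint and $1-P_t^2=D_t^*D_t$. Put $e_n=U_n=\ind_{\mathbb{D}}$ and $e_{t-1}=U_{t-1}-P_tU_t$ for $1\le t\le n$. The functions $e_t$ are non-negative and supported on $\mathbb{D}$, and $\sum_{t=0}^n\int e_t=\mu$. Since $U_{t-1}^2-(P_tU_t)^2\le2e_{t-1}$, we have
\[\|D_tU_t\|_2^2=\|U_t\|_2^2-\|P_tU_t\|_2^2\le\|U_t\|_2^2-\|U_{t-1}\|_2^2+2\int e_{t-1},\]
and summing gives
\begin{equation}\label{eq:energy}
\sum_{t=1}^n\|D_tU_t\|_2^2\le2\mu.
\end{equation}

Fix a smooth function $\phi:\R^2\to[0,1]$ that equals $1$ on $\mathbb{D}$ and vanishes outside $2\mathbb{D}$. Let $J=\lceil\frac12\log V\rceil$ and $F(x)=J^{-1}\sum_{l=0}^{J-1}\phi(2^{-l}x)$. Then $F=1$ on $\mathbb{D}$ and $\|F\|_1\lesssim V/J$. The gradients of the summands are supported on essentially disjoint annuli and have equal $L^2$ norms, so
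\[\|D_tF\|_2^2\le|v_t|^2\|\nabla F\|_2^2\lesssim|v_t|^2/J.\]
Moreover, $(1-P_t)^2$ is a multiple of a fourth difference with step $v_t$, so
\[\|(1-P_t)^2F\|_1\lesssim\frac1J\sum_{l\ge0}4^l\min\big(1,16^{-l}|v_t|^4\big)\lesssim|v_t|^2/J.\]
Using the identity $1-P_t=\frac12D_t^*D_t+\frac12(1-P_t)^2$, the bound $0\le U_t\le1$, and then~\eqref{eq:energy} with the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\mu=\sum_{t=0}^n\langle e_t,F\rangle
&=\langle U_0,F\rangle+\sum_{t=1}^n\langle U_t,(1-P_t)F\rangle\\
&\le\|F\|_1+\sum_{t=1}^n\|D_tU_t\|_2\|D_tF\|_2+\sum_{t=1}^n\|(1-P_t)^2F\|_1\\
&\lesssim V/J+\sqrt{\mu V/J}.
\end{align*}
Hence $\mu\lesssim V/J$.
\end{proof}

To pass from the frequency set $A=A_{n,\lambda}$ back to the line, we use its dual set, whose size is controlled by Plancherel's theorem. This device is familiar from inverse Littlewood--Offord theory; see Nguyen and Vu~\cite{NV}. The set $A$ is symmetric and has positive measure, so we may define real functions
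\begin{equation}\label{eq:f}
f(x)=\frac1{|A|}\int_Ae^{2\pi i\xi x}\dd\xi,\qquad\omega(x)=1-f(x)=\frac2{|A|}\int_A\sin^2(\pi\xi x)\dd\xi.
\end{equation}
By Minkowski's inequality, $\sqrt\omega$ is subadditive. Since $1-\cos x\cos y\le(1-\cos x)+(1-\cos y)$, the function $\omega$ satisfies the hypothesis of Lemma~\ref{lem:exits}. Plancherel's theorem and the definition of $A$ give
\begin{equation}\label{eq:fprops}
\int_\R f^2=\frac1{|A|},\qquad\sum_{i=1}^n\omega(a_i)\le2\pi^2\lambda\le20\lambda.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Let $(\zeta_1,\zeta_1'),\dots,(\zeta_d,\zeta_d')$ be the given gaps from left to right, where $d\in\{2,3\}$. Put $k=\lfloor2^{w-2}\rfloor$, so that $\zeta_l'\ge4k\zeta_l$, and let $\theta=(2\zeta_1,\dots,2\zeta_d)$.

We first check that the sets $A+m\cdot\theta$, for $m\in\{0,\dots,k-1\}^d$, are disjoint subsets of $[-2,2]$. Suppose that $m\in\Z^d\setminus\{0\}$ has all its entries less than $k$ in modulus, and let $m_l$ be the last non-zero entry. The earlier entries contribute at most $2k\zeta_l/(4k-1)<\zeta_l$ in modulus to $m\cdot\theta$. Hence $\zeta_l<|m\cdot\theta|<\zeta_l'\le1$. Thus $\psi_n(m\cdot\theta)>4\lambda$ and $m\cdot\theta\notin A-A$, as required.

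For $y\in\R^d$, define
\begin{align*}
E_y&=\{x\in\R:f(x)\ge1/2\text{ and }\|\theta_lx-y_l\|\le1/(6k)\text{ for all }l\},\\
h(x)&=f(x)\prod_{l=1}^d\Big(\frac1k\sum_{j=0}^{k-1}e^{2\pi ij(\theta_lx-y_l)}\Big).
\end{align*}
On $E_y$, every factor of $h$ has real part at least $1/2$, so $|h|\ge1/16$. By the previous paragraph, $h$ is the Fourier transform of a function that has modulus $1/(k^d|A|)$ on a subset of $[-2,2]$ of measure $k^d|A|$, and vanishes elsewhere. Therefore $|h'|\le4\pi$ and $\int|h|^2=1/(k^d|A|)$. In particular, $|h|\ge1/32$ within distance $1/(128\pi)$ of $E_y$, and~\eqref{eq:cover} gives
\begin{equation}\label{eq:Ey}
\cN(E_y)\lesssim\frac1{k^d|A|}.
\end{equation}

Choose $v_i\in[-1/2,1/2]^d$ congruent to $a_i\theta$ modulo $\Z^d$, and let $Y_t=6k\sum_{i\le t}\epsilon_iv_i$. Since $\sum_i|v_i|^2=\sum_l\psi_n(2\zeta_l)\le16d\lambda$, Lemma~\ref{lem:plane} applies to every segment of $Y$ with $V=576dk^2\lambda$.

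Let $\tau_r$ be the stopping times of Lemma~\ref{lem:exits} for the walk $X$ and the function $\omega$ in~\eqref{eq:f}. By~\eqref{eq:fprops}, $\sum_r\PP(\tau_r<\infty)\le41\lambda$. Condition on $\tau_r=s$, which does not affect the signs after time $s$. If $s\le t\le n$, $t<\tau_{r+1}$, and $Y_t-Y_s$ lies in the unit ball with centre $z$, then $X_t-X_s\in E_{z/(6k)}$. By~\eqref{eq:Ey}, the positions of $X$ at the times $t\in[s,n]$ with $t<\tau_{r+1}$ have covering number at most a constant times
\[\frac{\cN(\{Y_t-Y_s:s\le t\le n\})}{k^d|A|}.\]
Taking expectations and summing over $r$, we see that $|A|\,\E\cN(R_n)$ is $O(\lambda k^{-2}V/\log V)$ if $d=2$, and $O(\lambda k^{-3}V)$ if $d=3$. These imply the stated bounds.
\end{proof}

\section{\texorpdfstring{Transience up to the exponent $\alpha(2\alpha+1)$}{Transience up to the critical exponent}}\label{S:curve}

Here is an outline of the proof of Theorem~\ref{thm:curve}(i). We divide time into periods during which $q_n$ is roughly constant. A return during a period is very unlikely if there are three wide gaps, or if $q_n$ is much smaller than $1/n$. In any other period, nearly all the intervals $K_t$ must fit into two gaps of total width at most about $\log n$. This is impossible if $\beta<\alpha(2\alpha+1)$. When $\beta=\alpha(2\alpha+1)$ it is just possible, but it constrains the sequence so tightly that such periods are rare, and the logarithmic gain from two gaps is enough.

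\begin{proof}[Proof of Theorem~\ref{thm:curve}(i)]
Put $\rho=2\alpha+1$, so that $\rho>2$ and $\beta=\alpha\rho$. The hypothesis implies that $\gamma_n\to0$, so we may assume that $1\le a_n\lesssim n^{\beta+1}$. Fix numbers $u_t$ as in Lemma~\ref{lem:blocks}.

Let $\Delta(x)$ be the least $\Delta\ge0$ such that $\alpha\log n-\Delta\le\log a_n\le\beta\log n+\Delta$ for all $n\le2^x$. Then
\[\Delta(2^i)\le O(1)+\sum_{l=0}^{i-1}2^{l+1}\gamma_{2^{2^l}},\]
and two applications of Cauchy's condensation test give $\sum_l\gamma_{2^{2^l}}<\infty$. Hence, letting $J$ run over the powers of $2$, we have
\begin{equation}\label{eq:B}
\sum_J\frac{B_J}J<\infty,\qquad\text{where }B_J=\Delta(8J)+\log J.
\end{equation}

By convexity and the assumption $a_i\ge1$,
\[q_n\le\frac1n\sum_{i=1}^n\int_{-1}^1e^{-n\|a_i\xi\|^2}\dd\xi\lesssim n^{-1/2}.\]
The sets $I_j=\{n:2^{-j}<q_n\le2^{1-j}\}$, $j\ge0$, are therefore finite intervals that partition $\mathbb{N}$. We ignore those that are empty. Fix $L\ge1$, and let $p_j$ be the probability that $|X_n|\le L$ for some $n\in I_j$. By the Borel--Cantelli lemma, it suffices to prove that $\sum_jp_j<\infty$.

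Let $n_j=\max I_j$ and $T_j=\lfloor\log n_j\rfloor$, so that $T_j\le2j+O(1)$. Since $\sum_{\lambda\ge1}e^{1-\lambda}2^\lambda<8$, it follows from~\eqref{eq:esseen} that there is an integer $\lambda_j\ge1$ with
\begin{equation}\label{eq:level}
|A_{n_j,\lambda_j}|\ge2^{\lambda_j-j-3}.
\end{equation}
In particular, $\lambda_j\le j+4$. When discussing $j$, we define gaps and the intervals $K_t$ using $n_j$ and $\lambda_j$. By~\eqref{eq:hit} and~\eqref{eq:level},
\begin{equation}\label{eq:pj}
p_j\lesssim2^{-j}\,\E\cN(R_{n_j})\lesssim2^{-\lambda_j}|A_{n_j,\lambda_j}|\,\E\cN(R_{n_j}).
\end{equation}

Now let $J$ be a large power of $2$ and write $B=B_J$, which is $o(J)$ by~\eqref{eq:B}. Call a gap \emph{wide} if its width is at least $2\log J$. Call $j\in[J,2J)$ \emph{critical} if $T_j\ge j-2\log J$ and there are at most two wide gaps. If $j$ is not critical, then $p_j\lesssim J^{-2}$. This follows from~\eqref{eq:pj}, using $\cN(R_n)\le n+1$ if the first condition fails and Proposition~\ref{prop:range} if the second does.

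\begin{claim}\label{claim:critical}
Let $j$ be critical and write $T=T_j$. Then, with constants independent of $j$ and $J$:
\begin{enumerate}
\item[(a)] $T=j+O(B)$, and there are two gaps of width at least $j/2-O(B)$;
\item[(b)] $u_T\le\alpha j+O(B)$;
\item[(c)] there is an integer $s=j/\rho+O(B)$ such that $u_t\ge\alpha j-O(B)$ for $s<t\le T$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $J/2\le T\le8J$. For $1\le t\le T$,
\[\alpha t-O(B)\le u_t\le\beta t+O(B)\quad\text{and}\quad\log(C_0t\lambda_j)\le3\log J.\]
Put $t_0=10\log J$. Each $K_t$ with $t_0\le t\le T$ then lies in a wide gap. By Lemma~\ref{lem:gaps} and~\eqref{eq:level}, the total width $W$ of the wide gaps satisfies
\begin{equation}\label{eq:W}
W\le j+5\le T+O(B).
\end{equation}

Let $G$ be the gap containing $K_{t_0}$, and let $s$ be the largest $t\le T$ with $K_t\subseteq G$. Since $u_{t_0}=O(B)$, it follows from~\eqref{eq:width} that $G$ has width at least $\rho s/2-O(B)$. As $\rho>2$ and $B=o(J)$, the bound~\eqref{eq:W} forces $s<T$. Thus there is a second wide gap $H$, and it contains $K_t$ for every $s<t\le T$. For each such $t$, the width of $H$ is at least $T/2+u_T-u_t-O(B)$. Adding the two widths and using~\eqref{eq:W} gives
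\begin{equation}\label{eq:key}
\rho s/2+u_T-u_t\le T/2+O(B)\qquad(s<t\le T).
\end{equation}

Taking $t=T$ gives $\rho s\le T+O(B)$. Taking $t=s+1$, and using $u_T\ge\alpha T-O(B)$ and $u_{s+1}\le\alpha\rho s+O(B)$, gives
\[(\alpha-1/2)(T-\rho s)\le O(B).\]
Since $\alpha>1/2$, we conclude that $\rho s=T+O(B)$. Both $G$ and $H$ therefore have width at least $T/2-O(B)$, and~(a) follows from~\eqref{eq:W}. Finally, \eqref{eq:key} now reads $u_T\le u_t+O(B)$ for $s<t\le T$. This gives~(c), and the case $t=s+1$ gives~(b).
\end{proof}

By~(a), Proposition~\ref{prop:range} and~\eqref{eq:pj}, every critical $j$ has $p_j\lesssim1/J$. To count the critical indices, suppose that $j'<j$ are two of them, and take $s$ as in~(c) for $j$. Then
\[T_j\ge T_{j'}\ge j/2-O(B)>s,\]
again because $\rho>2$ and $B=o(J)$. Applying~(c) to $j$ and~(b) to $j'$ gives
\[\alpha j-O(B)\le u_{T_{j'}}\le\alpha j'+O(B).\]
Hence $j-j'=O(B)$, and there are only $O(B)$ critical indices. Altogether, $\sum_{J\le j<2J}p_j\lesssim B_J/J$, which is summable over $J$ by~\eqref{eq:B}.
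\end{proof}

\section{Transience for non-decreasing step sizes}\label{S:monotone}

A walk with monotone step sizes resembles a scaled simple random walk over short stretches of time, and this makes its range small.

\begin{lemma}\label{lem:monotone}
Let $\ell\ge1$, $V\ge1$ and $b\in\R$, and suppose that $d_1\le\dots\le d_\ell$ and $\sum_id_i^2\le V$. The range $R$ of the walk with steps $\epsilon_i(b+d_i)$ satisfies $\E\cN(R)\lesssim\ell^{1/2}V^{1/6}$, with an absolute constant.
\end{lemma}

\begin{proof}
Consider a stretch of $m\ge1$ consecutive steps on which $d_i$ varies by at most $D$. The displacement during this stretch is $b'S_t+S'_t$, where $b'$ is a constant, $S$ is a simple random walk, and $S'$ is a martingale with increments bounded by $D$. The range of the stretch has covering number $O((1+\max|S_t|)(1+\max|S'_t|))$. By the Cauchy--Schwarz and Doob inequalities, its expectation is
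\begin{equation}\label{eq:stretch}
O\big(\sqrt m\,(1+D\sqrt m)\big).
\end{equation}

Put $P=\lceil V^{1/3}\rceil$. We claim that the expectation is $O(\sqrt{Pm})$ whenever $D^2m\le4V$. This is trivial if $m\le P$. Otherwise, by monotonicity, we can cut the stretch into at most $2P$ pieces, each with at most $2m/P$ steps and with variation at most $D/P$. By~\eqref{eq:stretch}, each piece contributes $O(\sqrt{m/P})$.

Finally, let $z=\sqrt{V/\ell}$. Split the walk into the stretch where $|d_i|\le z$ and the stretches where $2^rz<\pm d_i\le2^{r+1}z$, for $r\ge0$ and each choice of sign. A stretch of the latter kind has at most $4^{-r}\ell$ steps. Every non-empty stretch thus satisfies $D^2m\le4V$, and their contributions sum to $O(\sqrt{P\ell})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Replacing $a_n$ by $\max(a_n,1)$, we may assume that $a_n\ge1$. Since $\alpha>1/4$, we can choose $\eta\in(0,1)$ such that
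\[\kappa:=\frac{2\alpha+1-2\beta\eta}3-\frac12>0.\]
Fix $L\ge1$ and let $N=2^T$ be large. We will show that the walk visits $[-L,L]$ during $[N,2N]$ with probability at most $N^{-\min(\kappa,\eta/3)+o(1)}$. This is summable over $T$, so the theorem will follow.

Let $\lambda=T^2$ and $t=\lfloor\eta T\rfloor$, and put $r=2^{u_t}$, with $u_t$ as in Lemma~\ref{lem:blocks}. Then $1\le r\lesssim N^{\beta\eta}$. Divide every step size by $r$, which only makes a visit to $[-L,L]$ more likely. From now on, all notation refers to the rescaled walk. By Lemma~\ref{lem:blocks} and continuity,
\begin{equation}\label{eq:top}
\psi_n(\xi)\ge4\lambda\qquad\text{for }n\ge N\text{ and }C_0t\lambda2^{-t/2}\le\xi\le1.
\end{equation}

Since $\psi_n(\xi)\le\sigma_n^2\xi^2$, we have $q_{2N}\ge N^{-O(1)}$. We can therefore split $[N,2N]$ into $O(T)$ intervals $[m,n]$ with $q_m\le2q_n$. Fix one of them, and put $A=A_{n,\lambda}$. The last inequality in~\eqref{eq:esseen} gives $q_m\le4|A|$, so by~\eqref{eq:hit} it is enough to bound $|A|\,\E\cN(R_n)$.

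Define $M$ by $1/M=\max A$. Then $M|A|\le2$, and $M\ge N^{\eta/2-o(1)}$ by~\eqref{eq:top}. Write $a_i=h_iM+d_i$, where $h_i\in\Z$ and $-M/2\le d_i<M/2$. We have
\[\sum_{i\le n}d_i^2=M^2\psi_n(1/M)\le\lambda M^2.\]
For each $h\ge0$, the indices $i\le n$ with $h_i=h$ form an interval, which we call a \emph{run}, and $d_i$ is non-decreasing along it. Let $\ell_h$ be its length. Applying Lemma~\ref{lem:monotone} to each non-empty run gives
\begin{equation}\label{eq:runs}
|A|\,\E\cN(R_n)\lesssim\lambda^{1/6}M^{-2/3}\cdot M|A|\sum_{h\ge0}\sqrt{\ell_h}.
\end{equation}

\begin{claim}
$M|A|\sum_{h\ge1}\sqrt{\ell_h}\lesssim\lambda T$.
\end{claim}

\begin{proof}
Consider only non-empty runs with $h\ge1$, and let $\ell$ be the length of the $p$th longest. It suffices to show that $M|A|\sqrt\ell\lesssim\lambda/p$, since we can then sum over $p\le n$. Put $k=\lfloor\sqrt{p\ell/(640\lambda)}\rfloor$. If $k=0$, then the bound follows from $M|A|\le2$, so assume that $k\ge1$.

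Take $f$ and $\omega$ as in~\eqref{eq:f}. By~\eqref{eq:fprops}, at least half of the $p$ longest runs contain a step size $b$ with
\[\omega(b)\le\frac{40\lambda}{p\ell}\le\frac1{16k^2}.\]
Choose one such $b$ from each of these runs, and keep those for which $h$ has the more common parity. We obtain $b_1<\dots<b_{p'}$, where $p'\ge p/4$, $b_1\ge M/2$ and $b_{l+1}-b_l\ge M$. The $p'k$ points
\[b_l+jb_{p'}\qquad(1\le l\le p',\ 0\le j<k)\]
are at least $M/2$ apart, and subadditivity gives $\sqrt\omega\le1/4$ at each of them. Since $A\subseteq[-1/M,1/M]$, we also have $\sqrt{\omega(x)}\le1/4$ for $|x|\le M/20$. Hence $f\ge3/4$ on a set of measure $p'kM/10$. By~\eqref{eq:fprops}, this gives $pkM|A|\lesssim1$. The claim follows because $k\gtrsim\sqrt{\ell/\lambda}$.
\end{proof}

The runs with $h\ge1$ therefore contribute at most $N^{-\eta/3+o(1)}$ to~\eqref{eq:runs}. If $\ell_0\le n/2$, then $\sqrt{\ell_0}\le\sum_{h\ge1}\sqrt{\ell_h}$, so the same bound holds for the remaining run. If $\ell_0>n/2$, then $d_i=a_i$ for all $i\le N/2$, and so $\lambda M^2\gtrsim N^{2\alpha+1}/r^2\gtrsim N^{2\alpha+1-2\beta\eta}$. In this case the run with $h=0$ contributes at most $N^{1/2+o(1)}M^{-2/3}\le N^{-\kappa+o(1)}$.
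\end{proof}

\section{Recurrent examples}\label{S:examples}

Our first example uses the construction of~\cite[Theorem~3]{BCJ}, in which blocks of alternating step sizes imitate a planar random walk. What we add is a quantitative choice of the block lengths.

\begin{proof}[Proof of Theorem~\ref{thm:curve}(ii)]
Put $\rho=2\alpha+1$, $M_k=\lceil100^{(\rho+1)^k}\rceil$ and $\eta_k=\min(1,\gamma_{M_{k+1}}/\alpha)$. The sum of $1/(n\log n)$ over $M_k<n\le M_{k+1}$ is bounded and $(\gamma_n)$ is non-increasing, so $\sum_k\eta_k=\infty$.

Let $N_0=100$, and let $N_{k+1}$ be the largest even integer not exceeding $N_k^{\rho+\eta_k}/9$. Then
\[N_k\le M_k,\qquad N_{k+1}\ge N_k^{3/2},\qquad N_{k+1}-N_k\ge N_k^{\rho+\eta_k}/20.\]
Set $a_n=1$ for $n\le N_0$. On block $k$, which consists of the times $N_k<n\le N_{k+1}$, let the step sizes alternate between $r_k+1$ and $r_k$, where $r_k=\lceil N_{k+1}^\alpha\rceil$. On this block,
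\[n^\alpha\le a_n\le3N_{k+1}^\alpha\le N_k^{\beta+\alpha\eta_k}\le n^{\beta+\gamma_n},\]
as required. It also follows that $\sigma_{N_k}^2\le9N_k^\rho$.

Grouping the steps of block $k$ in pairs, we can write
\[X_{N_k+2t}=X_{N_k}+(2r_k+1)Z_t^{(1)}+Z_t^{(2)}\qquad(0\le2t\le N_{k+1}-N_k),\]
where $Z$ is a simple random walk on $\Z^2$, independent of the earlier blocks. Thus $X$ visits $0$ if $Z$ visits $(0,-X_{N_k})$. The local limit theorem gives $\PP(Z_t=0)\lesssim1/t$, and $\PP(Z_t=z)\gtrsim1/t$ when $t\ge\max(1,|z|^2)$ has the same parity as $z_1+z_2$. Dividing the expected number of visits to $z$ by the expected number of visits to $0$, we get
\[\PP(Z\text{ visits }z\text{ by time }m)\gtrsim\frac{\log(m/x^2)-O(1)}{\log m}\qquad\text{whenever }x\ge\max(1,|z|).\]

Fix $H\ge1$, and let $\chi_k$ be the indicator of the event $|X_{N_k}|\le HN_k^{\rho/2}$. Given the earlier blocks, $X$ visits $0$ during $[N_k,N_{k+1}]$ with probability at least $c\eta_k\chi_k-C_H/\log N_k$, for some constants $c,C_H>0$. Since $\sum_k1/\log N_k<\infty$, the conditional Borel--Cantelli lemma shows that $X_n=0$ i.o.\ almost surely on the event $\sum_k\eta_k\chi_k=\infty$.

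By Chebyshev's inequality, $\PP(\chi_k=0)\le9/H^2$. For $y>0$, let $F$ be the event that $\sum_k\eta_k\chi_k\le y$. Then
\[y\ge\sum_k\eta_k\E(\chi_k\ind_F)\ge\sum_k\eta_k\big(\PP(F)-9/H^2\big),\]
so $\PP(F)\le9/H^2$. Letting $y\to\infty$ and then $H\to\infty$ shows that $X$ is recurrent.
\end{proof}

The other two recurrence proofs use the second moment method, as in~\cite[\S5]{BCJ}. Recall the theorem of Kochen and Stone~\cite{KS}: if $Z_N$ counts how many of the events $E_1,\dots,E_N$ occur and $\E Z_N\to\infty$, then $\PP(E_n\text{ i.o.})\ge\limsup_N(\E Z_N)^2/\E(Z_N^2)$.

\begin{lemma}\label{lem:second}
Let $(X_n)_{n\ge0}$ be a real process with independent increments and $X_0=0$. Let $(\nu_n)$ be positive and non-increasing, with $\sum_n\nu_n=\infty$. Suppose that
\begin{enumerate}
\item[(a)] $Q_1(X_n-X_{\lceil n/2\rceil})\lesssim\nu_n$;
\item[(b)] $\sum_{\ell=1}^mQ_1(X_{m+\ell}-X_m)\lesssim m\nu_m$;
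\item[(c)] for some $L\ge1$ and all large $n$, we have $\PP(|X_n|\le L)\gtrsim\nu_n$.
\end{enumerate}
Then $\PP(|X_n|\le L\text{ i.o.})>0$.
\end{lemma}

\begin{proof}
Let $E_n=\{|X_n|\le L\}$ and $\Sigma_N=\sum_{n\le N}\nu_n$. Adding an independent variable cannot increase $Q_1$. Hence~(a) gives $\PP(E_m)\lesssim\nu_m$, and also $Q_1(X_n-X_m)\lesssim\nu_n$ for $n>2m$. Using~(b) for $n\le2m$, we find that, for $m\le N$,
\[\sum_{m<n\le N}\PP(E_m\cap E_n)\lesssim\nu_m\sum_{m<n\le N}Q_1(X_n-X_m)\lesssim\nu_m(m\nu_m+\Sigma_N)\le2\nu_m\Sigma_N.\]
Thus $\E(Z_N^2)\lesssim\Sigma_N^2$, while $\E Z_N\gtrsim\Sigma_N$ for large $N$ by~(c). Now apply the Kochen--Stone theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Put $\nu_n=1/(\sqrt n\,g(n))$. Suppose first that $\sum_n\nu_n<\infty$ and $a_n=\Theta(g(n))$. Then $g$ tends to infinity at most polynomially fast, and $\sigma_n=\Theta(1/\nu_n)$. Lemma~\ref{lem:local} with $\kappa=1/2$ gives $Q_1(X_n)\lesssim\nu_n$, so the walk is transient by the Borel--Cantelli lemma.

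Now suppose that $\sum_n\nu_n=\infty$. Choose each $a_n$ uniformly from $[g(n),2g(n)]$, independently of everything else. We check the hypotheses of Lemma~\ref{lem:second} under the joint law of the step sizes and the signs. The $n$th increment has characteristic function $\varphi(g(n)\xi)$, where $\varphi(y)=(\sin2y-\sin y)/y$. For some $c>0$ we have $|\varphi(y)|\le(1+cy^2)^{-1/2}$ for all $y$, and $\varphi(y)\ge1-2y^2\ge e^{-4y^2}$ for $|y|\le1/2$.

By Fourier inversion, for $\ell\ge2$ the density of $X_{m+\ell}-X_m$ is at most
\[\int_\R\big(1+cg(m)^2\xi^2\big)^{-\ell/2}\dd\xi\lesssim\frac1{g(m)\sqrt\ell}.\]
The final bound also holds for $\ell=1$, and it implies~(a) and~(b). The density of $X_n$ at a point $x\in[-1,1]$ is
\[\frac1{2\pi}\int_\R\cos(x\xi)\prod_{i=1}^n\varphi(g(i)\xi)\dd\xi.\]
For $|\xi|\le1/(2g(n))$ the integrand is at least $\frac12e^{-4ng(n)^2\xi^2}$, so this range contributes $\Omega(\nu_n)$. Elsewhere, the factors with $i>n/2$ bound its modulus by $(1+c'g(n)^2\xi^2)^{-n/4}$ for some $c'>0$, and the contribution is at most $e^{-\Omega(n)}/g(n)$ in modulus. This proves~(c).

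By Lemma~\ref{lem:second} and Fubini's theorem, some fixed choice of $(a_n)$ has $\PP(|X_n|\le1\text{ i.o.})>0$. The corresponding walk is weakly recurrent.
\end{proof}

\section{\texorpdfstring{Recurrence for $a_n=n^\alpha$ with $\alpha\le1/4$}{Recurrence for small powers}}\label{S:power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
It is proved in~\cite[\S8]{BCJ} that if $(a_n)$ is unbounded and $a_n-a_{n-1}\to0$, then a walk that is not transient is topologically recurrent. It is therefore enough to verify the hypotheses of Lemma~\ref{lem:second} with $\nu_n=n^{-1/2-\alpha}$.

Let $2\le\ell\le m$ and $\psi(\xi)=\sum_{m<i\le m+\ell}\|i^\alpha\xi\|^2$. We claim that, for some $c>0$ depending only on $\alpha$,
\begin{align}
\psi(\xi)&\ge\ell m^{2\alpha}\xi^2&&\text{for }0\le\xi\le m^{-\alpha}/4,\label{eq:low}\\
\psi(\xi)&\ge c\ell\min(1,\ell m^{\alpha-1}\xi)^2&&\text{for }0\le\xi\le1.\label{eq:high}
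\end{align}
The first bound holds because $i^\alpha\xi\le1/2$ in that range. For the second, let $h$ be the largest integer in $[1,\ell/2]$ with $hm^{\alpha-1}\xi\le1$. Then $hm^{\alpha-1}\xi\gtrsim\min(1,\ell m^{\alpha-1}\xi)$. For $m<i\le m+\ell-h$, the mean value theorem gives
\[\tfrac12\alpha hm^{\alpha-1}\xi\le\big((i+h)^\alpha-i^\alpha\big)\xi\le\alpha\le\tfrac14,\]
and so $\|i^\alpha\xi\|^2+\|(i+h)^\alpha\xi\|^2\gtrsim(hm^{\alpha-1}\xi)^2$. Summing over these $\ell-h\ge\ell/2$ values of $i$ proves~\eqref{eq:high}.

If $1\le\lambda<c\ell/4$, then~\eqref{eq:low} and~\eqref{eq:high} show that $\psi>4\lambda$ on the two disjoint intervals
\[\Big(2\sqrt{\lambda/\ell}\,m^{-\alpha},\ m^{-\alpha}/4\Big)\quad\text{and}\quad
\Big(\max\big(m^{-\alpha},\,2\sqrt{\lambda/c}\,m^{1-\alpha}\ell^{-3/2}\big),\ 1\Big).\]
Applying Lemma~\ref{lem:gaps} to whichever of them are non-empty, we get
\[|\{\xi\in[-1,1]:\psi(\xi)\le\lambda\}|\lesssim\lambda\ell^{-1/2}\big(m^{-\alpha}+\min(1,m^{1-\alpha}\ell^{-3/2})\big).\]
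The values $\lambda\ge c\ell/4$ contribute $O(e^{-c\ell/4})=O(\ell^{-2})$ to the sum in~\eqref{eq:esseen}. Hence
\[Q_1(X_{m+\ell}-X_m)\lesssim m^{-\alpha}\ell^{-1/2}+\min\big(\ell^{-1/2},m^{1-\alpha}\ell^{-2}\big),\]
and this is trivially true for $\ell=1$ as well. Taking $m=\lceil n/2\rceil$ and $\ell=\lfloor n/2\rfloor$ gives~(a). Splitting the sum over $\ell$ at $m^{2(1-\alpha)/3}$ gives
\[\sum_{\ell=1}^mQ_1(X_{m+\ell}-X_m)\lesssim m^{1/2-\alpha}+m^{(1-\alpha)/3}.\]
The first term is $m\nu_m$, and it dominates the second precisely when $\alpha\le1/4$. This proves~(b).

For~(c), we split the characteristic function into two ranges, much as in~\cite{V}. The Fej\'er kernel $\Phi(x)=\int_{-1}^1(1-|\xi|)\cos(\pi x\xi)\dd\xi$ satisfies $0\le\Phi(x)\le\min(1,x^{-2})$, and
\[\E\Phi(X_n)=\int_{-1}^1(1-|\xi|)\prod_{i=1}^n\cos(\pi i^\alpha\xi)\dd\xi.\]
For $|\xi|\le n^{-\alpha}/4$, the product is at least $e^{-\pi^2\sigma_n^2\xi^2}$, so this range contributes $\Omega(\nu_n)$. On the remaining range, the product has modulus at most $e^{-\Omega(n)}$, by~\eqref{eq:high} with $m=\ell=\lfloor n/2\rfloor$. Thus $\E\Phi(X_n)\gtrsim\nu_n$ for large $n$. On the other hand, (a) gives $Q_1(X_n)\lesssim\nu_n$, and so
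\[\E\Phi(X_n)\le\PP(|X_n|\le L)+O(\nu_n/L),\]
with a constant independent of $L$. Choosing $L$ large enough proves~(c).
\end{proof}

\end{document}
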